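\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{property}[thm]{Property}
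\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{A classification of torsion theories in triangulated categories with a cluster tilting subcategory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\setcounter{section}{-1}

\maketitle

\begin{abstract}
Let $\D$ be a Krull--Schmidt triangulated category with a cluster tilting subcategory $\T$. We classify all torsion theories in $\D$. They correspond bijectively to the compatible pairs formed by a relative cluster tilting subcategory and a torsion pair in the abelian category $\md\T$. No Calabi--Yau condition is assumed, and $\T$ may be arbitrary. As an application, the torsion theories in the derived category of any finite dimensional hereditary algebra, wild ones included, are the doubly infinite paths in an explicit graph.
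\end{abstract}

\section{Introduction}

Let $\D$ be a triangulated category with suspension $\Sigma$. A subcategory $\T$ is \emph{cluster tilting} if $\Hom(\T,\Sigma\T)=0$ and every object $d$ has a triangle
\begin{equation}\label{pres}
t_1\xrightarrow{\ a\ }t_0\xrightarrow{\ \pi\ }d\xrightarrow{\ \delta\ }\Sigma t_1
\end{equation}
with $t_0,t_1$ in $\T$. Such subcategories exist in cluster categories of finite and infinite rank \cite{BMRRT,HJ,GHJ}. They also exist in many categories which are not Calabi--Yau, such as the derived categories of hereditary algebras and of $\tau_2$-finite algebras of global dimension two \cite{I}.

A \emph{torsion theory} \cite{IY} is a pair $(\X,\Y)$ of subcategories with $\Hom(\X,\Y)=0$ such that every object is the middle term of a triangle $x\to d\to y\to\Sigma x$ with $x\in\X$ and $y\in\Y$. We call $\X$ a \emph{torsion class}. The notion covers t-structures, co-t-structures, semiorthogonal decompositions and cluster tilting subcategories.

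Ng \cite{N} classified the torsion theories in the cluster category of type $A_\infty$ by configurations of arcs. Classifications by arcs followed for types $A_n$ and $D_n$ \cite{HJR1,HJR2}, for marked surfaces \cite{ZZZ}, and for further categories of infinite type $A$ \cite{CZZ,GHJ}. Zhou and Zhu \cite{ZZ} treated all $2$-Calabi--Yau categories with a cluster tilting \emph{object}. Their method rests on the absence of non-trivial t-structures when such a category is indecomposable. This fails in type $A_\infty$, and also in derived categories of hereditary algebras, whose t-structures were classified in \cite{SvR}. In another direction, cluster tilting subcategories have been described by $\tau$-tilting theory over $\T$, see \cite{AIR,IJY,YZZ}.

Here we extend the last point of view to all torsion theories, and obtain one classification which is valid whenever a cluster tilting subcategory exists.

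We fix some conventions. The category $\D$ is essentially small and Krull--Schmidt. Subcategories are full and closed under finite sums and summands. Except in Section~\ref{sec:precov}, a cluster tilting subcategory $\T$ is fixed. The finitely presented contravariant functors on $\T$ form an abelian category $\md\T$, and we have the homological functor
\[
H:\D\to\md\T,\qquad Hd=\Hom(-,d)|_{\T}.
\]
A morphism $f$ with $Hf=0$ is called a \emph{ghost}.

\begin{property}[\cite{BMR,KR,KZ,IY}]\label{prop:H}
The functor $H$ is full and essentially surjective. The ghosts are precisely the morphisms which factor through an object of $\Sigma\T$.
\end{property}

No finiteness is needed for this. Indeed, $H$ turns \eqref{pres} into a projective presentation $Ht_1\to Ht_0\to Hd\to0$, every projective presentation arises in this way, and a ghost starting in $d$ factors through $\delta$.

Two definitions are needed to state the classification. Write $E(d,e)$ for the group of ghosts $d\to\Sigma e$.

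\begin{defn}\label{def:rel}
A subcategory $\V$ of $\D$ is \emph{relative cluster tilting} if $E(\V,\V)=0$ and each $t$ in $\T$ has a triangle
\begin{equation}\label{split}
t\xrightarrow{\ \lambda_t\ }p_t\xrightarrow{\ \mu_t\ }i_t\xrightarrow{\ \partial_t\ }\Sigma t
\end{equation}
with $p_t,i_t$ in $\V$. We always choose $\mu_t$ in the radical, which determines the triangle up to isomorphism (Lemma~\ref{lem:min}). We put
\[
\cP=\add\{p_t\mid t\in\T\},\qquad \cI=\add\{i_t\mid t\in\T\}.
\]
\end{defn}

\begin{defn}\label{def:comp}
A torsion pair $(\U,\W)$ in $\md\T$ is \emph{compatible} with $\V$ if the following hold.
\begin{itemize}
\item[(i)] $H\cI\subseteq\U$ and $H\Sigma\cP\subseteq\W$.
\item[(ii)] Each morphism $U\to H\Sigma i$ with $U\in\U$ and $i\in\cI$ has its kernel in $\U$.
\item[(iii)] Each morphism $Hp\to W$ with $p\in\cP$ and $W\in\W$ has its cokernel in $\W$.
\end{itemize}
\end{defn}

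Condition (ii) says that the torsion subobject of $H\Sigma i$ lies in the wide subcategory which Ingalls and Thomas \cite{IT} attach to $\U$. Condition (iii) is its dual.

The paper is arranged as follows.

Section~\ref{sec:def} collects basic facts about relative cluster tilting subcategories.

Section~\ref{sec:precov} gives a general substitute for the fountain condition of \cite{N}. One case of it reads as follows.

\begin{mythm}
Suppose that $Hd$ is noetherian for each $d$. A subcategory $\X$ is a torsion class if and only if it is closed under extensions and each object of $\Sigma\T$ has an $\X$-precover.
\end{mythm}

This is Corollary~\ref{cor:ct}. The same argument applies to categories of Rouquier dimension one.

Section~\ref{sec:tors} contains the main result, Theorem~\ref{thm:main}.

\begin{mythm}
The torsion theories in $\D$ are in bijection with the pairs $(\V,(\U,\W))$, where $\V$ is relative cluster tilting and $(\U,\W)$ is a torsion pair in $\md\T$ compatible with $\V$. Such a pair corresponds to
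\begin{equation}\label{XY}
\begin{aligned}
\X&=\{d\mid Hd\in\U\text{ and }\Hom(d,\Sigma\cP)=0\},\\
\Y&=\{d\mid Hd\in\W\text{ and }\Hom(\cI,d)=0\}.
\end{aligned}
\end{equation}
\end{mythm}

When $\D$ has a Serre functor, Theorem~\ref{thm:serre} expresses these pairs entirely in terms of modules. For example, the poset of torsion classes of a $2$-Calabi--Yau category depends only on the additive category $\T$.

Section~\ref{sec:ex} identifies the t-structures and works out the classification for hereditary algebras. We stress that the main theorem reduces the problem to torsion pairs in an abelian category, and does not list those. Example~\ref{ex:all} shows that arbitrary abelian torsion pairs do occur, even when $\D$ has a cluster tilting object.

\section{Definitions}\label{sec:def}

A \emph{torsion pair} $(\U,\W)$ in an abelian category satisfies $\Hom(\U,\W)=0$, and every object has a subobject in $\U$ with quotient in $\W$. These are the torsion subobject and the torsion-free quotient. For a subcategory $\M$, we write $\Fac\M$ and $\Sub\M$ for the classes of quotients and of subobjects of objects of $\M$.

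An \emph{$\X$-precover} of $d$ is a morphism $x\to d$ with $x\in\X$ through which all morphisms from $\X$ to $d$ factor. If every object has one, then $\X$ is \emph{precovering}. Preenvelopes are defined dually. A preenvelope $\lambda$ is \emph{minimal} if $\theta\lambda=\lambda$ forces $\theta$ to be invertible. Minimal preenvelopes are unique up to isomorphism.

\begin{property}[{\cite[Proposition 2.3]{IY}}]\label{prop:IY}
A subcategory $\X$ of $\D$ is a torsion class if and only if it is precovering and closed under extensions. The other half of the torsion theory is then $\X^\perp=\{d\mid\Hom(\X,d)=0\}$.
\end{property}

As $\D$ is Krull--Schmidt, each morphism is the direct sum of an isomorphism and a morphism in the radical. Deleting the isomorphism from $\mu_t$ gives the choice made in Definition~\ref{def:rel}.

\begin{lem}\label{lem:basic}
Let $t\xrightarrow{\lambda}p\xrightarrow{\mu}i\xrightarrow{\partial}\Sigma t$ be any triangle with $t$ in $\T$.
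\begin{itemize}
\item[(i)] The sequence $Ht\to Hp\to Hi\to0$ is exact.
\item[(ii)] If $E(i,e)=0$, then each morphism $t\to e$ factors through $\lambda$, and $E(p,e)=0$.
\item[(iii)] If $E(d,p)=0$, then each morphism $d\to\Sigma t$ factors through $\partial$, and $E(d,i)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This holds because $H\Sigma t=0$.

(ii) For $f:t\to e$, the composite $\Sigma f\circ\partial$ lies in $E(i,e)=0$, so $f$ factors through $\lambda$. An element of $E(p,e)$ has the form $gh$ with $h:p\to\Sigma s$ and $s\in\T$. Since $h\lambda=0$, we have $h=h'\mu$. Now $gh'\in E(i,e)=0$, so $gh=0$.

(iii) For $f:d\to\Sigma t$, the composite $\Sigma\lambda\circ f$ lies in $E(d,p)=0$, so $f$ factors through $\partial$. An element of $E(d,i)$ has the form $\Sigma g\circ h$ with $g:s\to i$ and $s\in\T$. Since $\partial g=0$, we have $g=\mu g'$. Now $\Sigma g'\circ h\in E(d,p)=0$, so $\Sigma g\circ h=0$.
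\end{proof}

For the rest of this section, $\V$ is relative cluster tilting. The next two lemmas are versions of familiar facts about two-term silting subcategories, compare \cite{AIR,IJY,YZZ}.

\begin{lem}\label{lem:min}
The morphism $\lambda_t$ is a minimal $\V$-preenvelope. Moreover, $\cP\cap\Sigma\T=0$ and $\cP\cap\cI=0$.
\end{lem}

\begin{proof}
It is a preenvelope by Lemma~\ref{lem:basic}(ii). If $\theta\lambda_t=\lambda_t$, then $1-\theta$ factors through the radical morphism $\mu_t$, so $\theta$ is invertible. By minimality, $p_t$ has no non-zero summand in $\Sigma\T$.

Let $f:p_t\to i_s$ be given, with $s,t\in\T$. Then $f\lambda_t$ factors through $\mu_s$, and the resulting morphism $t\to p_s$ factors through $\lambda_t$. So $f\lambda_t=\mu_sg\lambda_t$ for some $g$, and $f=\mu_sg+h\mu_t$ for some $h$. Thus $f$ is in the radical, and $p_t$ and $i_s$ have no common non-zero summand.
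\end{proof}

\begin{lem}\label{lem:gen}
If $E(d,\cP)=0$ and $E(\cI,d)=0$, then $d$ is in $\add(\cP\cup\cI)$. In particular, $\V=\add(\cP\cup\cI)$.
\end{lem}

\begin{proof}
Take the triangle \eqref{pres}, and use the subscripts $0$ and $1$ for the triangles \eqref{split} of $t_0$ and $t_1$. We have $\Sigma\lambda_1\circ\delta\in E(d,p_1)=0$. Hence $\lambda_1=ma$ for some $m:t_0\to p_1$, and $\delta$ factors through $i_1$.

By Lemma~\ref{lem:basic}(ii) we can write $\lambda_0a=n\lambda_1$ and $\pi=b\lambda_0$. Then $bn\lambda_1=\pi a=0$, so $bn=c\mu_1$ for some $c:i_1\to d$. Both $\lambda_0-nm$ and $\mu_1m$ vanish on $a$, so
\[
\lambda_0-nm=g\pi,\qquad\mu_1m=h\pi
\]
for some $g:d\to p_0$ and $h:d\to i_1$. This gives
\[
(bg+ch)\pi=b\lambda_0-bnm+c\mu_1m=\pi.
\]
Therefore $1_d-bg-ch$ factors through $\delta$, and so through $i_1$. It follows that $1_d$ factors through $p_0\oplus i_1\oplus i_1$.
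\end{proof}

\begin{remark}\label{rem:YZZ}
By Lemma~\ref{lem:gen}, we have $\V=\{d\mid E(d,\V)=0=E(\V,d)\}$. So our relative cluster tilting subcategories are the weak $\T[1]$-cluster tilting subcategories of \cite{YZZ}.

Suppose that $\D$ is Hom-finite over an algebraically closed field. Then \cite[Theorem 1.1]{YZZ} states that $\V\mapsto(H\V,\T\cap\Sigma^{-1}\V)$ is a bijection from these subcategories to the support $\tau$-tilting pairs of $\md\T$ in the sense of \cite{IJY}. If $\T$ has an additive generator, these are the usual pairs of \cite{AIR}.
\end{remark}

\section{Precovering (preenveloping) subcategories}\label{sec:precov}

This section shows that, for a subcategory closed under extensions, precovers only have to be found for a few objects. The first theorem does not require a cluster tilting subcategory. It is a triangulated relative of the finite cocover criterion of Auslander and Smal\o\ \cite{AS}.

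\begin{thm}\label{thm:precov}
Let $G$ be a homological functor from $\D$ to an abelian category. Let $\R$ be a precovering subcategory such that every morphism killed by $G$ factors through an object of $\R$. Let $\X$ be closed under extensions. Then $\X$ is precovering if and only if the following hold.
\begin{itemize}
\item[(a)] Each object of $\R$ has an $\X$-precover.
\item[(b)] For each $d$, there is a largest one among the images of the morphisms $Gf$, where $f:x\to d$ and $x\in\X$.
\end{itemize}
\end{thm}

\begin{proof}
Both conditions are clearly necessary. Assume that they hold. Given $d$, choose $f:x\to d$ as in (b) with the largest image, and complete it to a triangle
\[
x\xrightarrow{\ f\ }d\xrightarrow{\ g\ }d'\xrightarrow{\ h\ }\Sigma x.
\]
Take an $\R$-precover $r\to d'$ and an $\X$-precover $x_1\to r$, and let $e:x_1\to d'$ be their composite. Form a triangle
\[
x\xrightarrow{\ f'\ }x_2\xrightarrow{\ g'\ }x_1\xrightarrow{\ he\ }\Sigma x.
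\]
Then $x_2\in\X$, and there is a morphism $c:x_2\to d$ with $cf'=f$ and $gc=eg'$. We claim that $c$ is an $\X$-precover.

Let $u:x'\to d$ with $x'\in\X$. The image of $Gu$ lies in that of $Gf$, so $G(gu)=0$. Hence $gu$ factors through $r\to d'$, and therefore $gu=ev$ for some $v:x'\to x_1$. As $hev=hgu=0$, we have $v=g'v'$. Then $g(u-cv')=0$, so $u-cv'=fw=cf'w$ for some $w$. Thus $u=c(v'+f'w)$.
\end{proof}

Passing to opposite categories gives the dual statement.

\begin{thm}
Let $G$ and $\R$ be as above, but with $\R$ preenveloping instead of precovering. Let $\Y$ be closed under extensions. Then $\Y$ is preenveloping if and only if each object of $\R$ has a $\Y$-preenvelope and, for each $d$, there is a smallest one among the kernels of the morphisms $Gf$, where $f:d\to y$ and $y\in\Y$. \qed
\end{thm}

The images in (b) are closed under finite sums, so (b) is automatic if $Gd$ is noetherian.

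\begin{corol}\label{cor:ct}
Let $\T$ be cluster tilting, and suppose that each $Hd$ is noetherian. Then $\X$ is a torsion class if and only if it is closed under extensions and each object of $\Sigma\T$ has an $\X$-precover.
\end{corol}

\begin{proof}
Use Theorem~\ref{thm:precov} with $G=H$ and $\R=\Sigma\T$, together with Properties~\ref{prop:H} and~\ref{prop:IY}.
\end{proof}

In type $A_\infty$, this applies to the subcategory $\T$ given by any locally finite triangulation \cite{HJ}, since an arc crosses only finitely many of its arcs.

\begin{corol}\label{cor:dim}
Let $\D$ be linear over a field, with $\bigoplus_n\Hom(d,\Sigma^ne)$ finite dimensional for all $d$ and $e$. Let $r$ be an object and $\R=\add\{\Sigma^nr\mid n\in\mathbb Z\}$. Suppose that every object is a summand of the cone of a morphism in $\R$. Then $\X$ is a torsion class if and only if it is closed under extensions and each $\Sigma^nr$ has an $\X$-precover.
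\end{corol}

\begin{proof}
The functor $G=\bigoplus_n\Hom(\Sigma^nr,-)$ has finite dimensional values, so $\R$ is precovering and (b) holds. Suppose that $f:d\to e$ is killed by $G$. Choose a triangle $r_1\to r_0\to d\oplus d'\to\Sigma r_1$ with $r_0,r_1\in\R$. The morphism $(f,0)$ vanishes on $r_0$, so $f$ factors through $\Sigma r_1$. Now apply Theorem~\ref{thm:precov} and Property~\ref{prop:IY}.
\end{proof}

Such an $r$ exists exactly when the Rouquier dimension is at most one. This includes $D^b(\md A)$ for a finite dimensional hereditary algebra $A$, with $r=A$. By \cite{O} it also includes the derived category of every smooth projective curve.

\begin{remark}
The criterion fails for a generator which needs two cones. On $\mathbb P^2$, take $r=\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2)$. Let $\X$ be the additive closure of $\Sigma^2r$ and the finite length sheaves supported at a point $z$. The only non-split extensions in $\X$ come from extensions of these sheaves, so $\X$ is closed under extensions. Each $\Sigma^nr$ has a precover, because $\Hom(\X,\Sigma^nr)=0$ for $n\neq2$.

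Let $\ell$ be a line through $z$. If $\Sigma\mathcal O_\ell$ had a precover, then a fixed power of $\mathfrak m_z$ would kill all the groups $\Ext^1(\mathcal O/\mathfrak m_z^n,\mathcal O_\ell)$. But no power kills their colimit $H^1_z(\mathcal O_\ell)$.
\end{remark}

\section{Torsion theories}\label{sec:tors}

We first attach a compatible pair to a torsion theory. Three lemmas then go in the opposite direction, and they lead to the classification in Theorem~\ref{thm:main}.

Let $(\X,\Y)$ be a torsion theory. For $t\in\T$, decompose $\Sigma t$ along $(\X,\Y)$ and rotate. This gives a triangle
\begin{equation}\label{split2}
t\to p_t\to i_t\to\Sigma t\qquad\text{with } i_t\in\X \text{ and }\Sigma p_t\in\Y.
\end{equation}
We may assume that the middle morphism is in the radical. As in Lemma~\ref{lem:min}, the first morphism is then a minimal $\Sigma^{-1}\Y$-preenvelope, so the triangle is unique up to isomorphism. For t-structures in $2$-Calabi--Yau categories, such triangles were used in the proof of \cite[Theorem 4.1]{ZZ}. Put
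\begin{equation}\label{data}
\V=\add\{p_t,i_t\mid t\in\T\},\qquad\U=\Fac H\X,\qquad\W=\Sub H\Y.
\end{equation}

\begin{lem}\label{lem:forward}
The subcategory $\V$ is relative cluster tilting, and $(\U,\W)$ is a torsion pair compatible with $\V$.
\end{lem}

\begin{proof}
For all $s,t\in\T$ we have $E(i_s,p_t)\subseteq\Hom(\X,\Y)=0$. Lemma~\ref{lem:basic}(iii) gives $E(i_s,i_t)=0$. Lemma~\ref{lem:basic}(ii) then gives $E(p_s,p_t)=E(p_s,i_t)=0$. So $\V$ is relative cluster tilting, and its triangles \eqref{split} are the triangles \eqref{split2}.

Since $H$ is full, $\Hom(H\X,H\Y)=0$, and hence $\Hom(\U,\W)=0$. Every module is isomorphic to some $Hd$, and decomposing $d$ gives an exact sequence $Hx\to Hd\to Hy$. So $(\U,\W)$ is a torsion pair.

Condition (i) of Definition~\ref{def:comp} holds because $\cI\subseteq\X$ and $\Sigma\cP\subseteq\Y$.

For (ii), let $\varphi:U\to H\Sigma i$ be given and choose an epimorphism $Hx\to U$ with $x\in\X$. The composite is $Hf$ for some $f:x\to\Sigma i$. In the triangle $i\to b\to x\xrightarrow{f}\Sigma i$, the object $b$ is in $\X$. Now $\Ker\varphi$ is a quotient of $\Ker Hf$, which is a quotient of $Hb$.

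For (iii), let $\varphi:Hp\to W$ be given and choose a monomorphism $W\to Hy$ with $y\in\Y$. The composite is $Hf$ for some $f:p\to y$. In the triangle $p\xrightarrow{f}y\to c\to\Sigma p$, the object $c$ is in $\Y$. Now $\Coker\varphi$ embeds in $\Coker Hf$, which embeds in $Hc$.
\end{proof}

In the next three lemmas, $\V$ is relative cluster tilting, $(\U,\W)$ is a torsion pair compatible with $\V$, and $\X$ and $\Y$ are defined by \eqref{XY}.

\begin{lem}\label{lem:orth}
We have
\begin{align*}
\X&=\{d\mid Hd\in\U\text{ and }E(d,\cP)=0\},\\
\Y&=\{d\mid Hd\in\W\text{ and }E(\cI,\Sigma^{-1}d)=0\}.
\end{align*}
Moreover, $\cI\subseteq\X$ and $\Sigma\cP\subseteq\Y$, each $\partial_t$ is an $\X$-precover, and $\Hom(\X,\Y)=0$.
\end{lem}

\begin{proof}
If $Hd\in\U$, then condition (i) shows that all morphisms from $d$ to $\Sigma\cP$ are ghosts. If $Hd\in\W$, it shows that all morphisms from $\cI$ to $d$ are ghosts. This proves the two formulas. The inclusions follow from them, condition (i) and $E(\cI,\cP)=0$. By Lemma~\ref{lem:basic}(iii), $\partial_t$ is an $\X$-precover.

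A morphism $x\to y$ with $x\in\X$ and $y\in\Y$ is a ghost, since $\Hom(\U,\W)=0$. It therefore factors through some $\Sigma t$, and then through $i_t$. But $\Hom(i_t,y)=0$.
\end{proof}

\begin{lem}\label{lem:ext}
The subcategory $\X$ is closed under extensions.
\end{lem}

\begin{proof}
Let $x'\to b\to x\xrightarrow{f}\Sigma x'$ be a triangle with $x,x'\in\X$. Clearly $\Hom(b,\Sigma\cP)=0$. There is an exact sequence $Hx'\to Hb\to\Ker Hf\to0$, so it is enough to show that $\Ker Hf\in\U$.

Take the triangle \eqref{pres} for $x'$. By Lemma~\ref{lem:orth}, we have $\delta=\partial_{t_1}g$ for some $g:x'\to i_{t_1}$. Since $H\Sigma t_0=0$, the morphism $H\Sigma\delta$ is a monomorphism, and hence so is $H\Sigma g$. Thus $\Ker Hf$ is the kernel of
\[
H(\Sigma g\circ f):Hx\to H\Sigma i_{t_1},
\]
which lies in $\U$ by condition (ii).
\end{proof}

The next lemma is the key step. It shows that $\X$ is large enough.

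\begin{lem}\label{lem:cover}
Each $U$ in $\U$ is a quotient of $Hx$ for some $x$ in $\X$.
\end{lem}

\begin{proof}
Choose $a:t_1\to t_0$ in $\T$ with $\Coker Ha\cong U$. Let $t_1\xrightarrow{\lambda}p\to i\to\Sigma t_1$ be the triangle \eqref{split} of $t_1$, and form a triangle
\[
t_1\xrightarrow{\ \binom{a}{-\lambda}\ }t_0\oplus p\xrightarrow{\ (\sigma,\ \iota)\ }z\xrightarrow{\ \varepsilon\ }\Sigma t_1.
\]
The sequence $Ht_1\to Ht_0\oplus Hp\to Hz\to0$ is exact, so $\Coker H\iota\cong U$. The object $x$ will be a summand of $z$.

(\emph{Step 1}) We show that $E(z,\cP)=0$. Let $f:z\to\Sigma p'$ be a ghost with $p'\in\cP$. Then $f\sigma=0$, and $f\iota\in E(p,p')=0$. So $f=\Sigma g\circ\varepsilon$ for some $g:t_1\to p'$. The morphism $g$ factors through the preenvelope $\lambda$, hence through $\binom{a}{-\lambda}$. Therefore $f=0$.

(\emph{Step 2}) Let $\rho:Hp'\to W$ be an epimorphism with $p'\in\cP$ and $W\in\W$. We show that each $\varphi:Hz\to W$ has the form $\rho\circ Hs$ for some $s:z\to p'$.

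As $Ht_0$ is projective, $\varphi\circ H\sigma=\rho\circ Hs_0$ for some $s_0:t_0\to p'$. As $\lambda$ is a preenvelope, $s_0a=s_1\lambda$ for some $s_1:p\to p'$. Hence there is a morphism $s:z\to p'$ with $s\sigma=s_0$ and $s\iota=s_1$. Put $\psi=\varphi-\rho\circ Hs$. Then $\psi\circ H\sigma=0$, and so
\[
\psi\circ H\iota\circ H\lambda=\psi\circ H\sigma\circ Ha=0.
\]
Thus $\psi\circ H\iota$ factors through $\Coker H\lambda\cong Hi$. This module is in $\U$ by condition (i), so $\psi\circ H\iota=0$. Since $(H\sigma,H\iota)$ is an epimorphism, $\psi=0$.

(\emph{Step 3}) Write $\iota$ as the direct sum of an isomorphism and a radical morphism $\iota':p'\to x$. Then $p'\in\cP$, the object $x$ is a summand of $z$, and $\Coker H\iota'\cong U$.

Let $\varphi:Hx\to W$ be the torsion-free quotient of $Hx$, and put $\rho=\varphi\circ H\iota'$. The cokernel of $\rho$ is a quotient of $U$, and it lies in $\W$ by condition (iii). So it is zero, and $\rho$ is an epimorphism. Step 2 passes to the summand $x$ of $z$, and gives $s:x\to p'$ with $\varphi=\rho\circ Hs$. That is,
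\[
\varphi\circ H(1_x-\iota's)=0.
\]
Since $\iota'$ is in the radical, $1_x-\iota's$ is invertible. Hence $\varphi=0$ and $Hx\in\U$. By Step 1 and Lemma~\ref{lem:orth}, we have $x\in\X$.
\end{proof}

\begin{thm}\label{thm:main}
The constructions \eqref{data} and \eqref{XY} are mutually inverse bijections between
\begin{itemize}
\item[(i)] the torsion theories $(\X,\Y)$ in $\D$,
\item[(ii)] the pairs $(\V,(\U,\W))$, where $\V$ is relative cluster tilting and $(\U,\W)$ is a torsion pair in $\md\T$ compatible with $\V$.
\end{itemize}
For two torsion theories, $\X\subseteq\X'$ holds if and only if $\U\subseteq\U'$ and $\Fac H\V'\subseteq\Fac H\V$.
\end{thm}

\begin{proof}
Start with a pair as in (ii), and define $\X$ and $\Y$ by \eqref{XY}. We apply Theorem~\ref{thm:precov} with $G=H$ and $\R=\Sigma\T$. The subcategory $\X$ is closed under extensions by Lemma~\ref{lem:ext}, and (a) holds by Lemma~\ref{lem:orth}. For (b), let $U$ be the torsion subobject of $Hd$. It contains the image of $Hf$ for each $f:x\to d$ with $x\in\X$. By Lemma~\ref{lem:cover} and the fullness of $H$, it is such an image. So $\X$ is precovering, and $(\X,\X^\perp)$ is a torsion theory by Property~\ref{prop:IY}.

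Lemma~\ref{lem:orth} gives $\Y\subseteq\X^\perp$. Conversely, let $d\in\X^\perp$. Then $\Hom(\cI,d)=0$, and the torsion subobject of $Hd$ is zero by the previous paragraph. Thus $\Y=\X^\perp$.

Now apply \eqref{data} to $(\X,\Y)$. We have $\Fac H\X=\U$ by Lemma~\ref{lem:cover}, so the torsion pair is recovered. Since $\cI\subseteq\X$ and $\Sigma\cP\subseteq\Y$, the triangles \eqref{split2} are the triangles \eqref{split}. So $\V$ is recovered by Lemma~\ref{lem:gen}.

Next start with a torsion theory $(\X,\Y)$. By Lemma~\ref{lem:forward} it gives a pair as in (ii), which gives a torsion theory $(\X_1,\Y_1)$. From \eqref{XY} we see that $\X\subseteq\X_1$ and $\Y\subseteq\Y_1$. Each half of a torsion theory is the orthogonal of the other, so both inclusions are equalities.

It remains to compare the orders. If $e\in\Sigma^{-1}\Y$, then a $\T$-precover $t\to e$ factors through $\lambda_t$ by Lemma~\ref{lem:basic}(ii). Together with Lemma~\ref{lem:basic}(i), this gives
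\[
\Fac H\Sigma^{-1}\Y=\Fac H\cP=\Fac H\V.
\]
So $\X\subseteq\X'$ implies the two stated inclusions. Conversely, assume these inclusions and let $d\in\X$. By \eqref{pres}, the group $E(d,e)$ vanishes if and only if $(He)(a):(He)(t_0)\to(He)(t_1)$ is surjective. This property passes from $He$ to its quotients. Hence $E(d,\cP)=0$ implies $E(d,\cP')=0$, and $d\in\X'$ by Lemma~\ref{lem:orth}.
\end{proof}

We now translate the theorem into the language of modules. \emph{For the rest of this section, $\D$ is Hom-finite over an algebraically closed field $k$ and has a Serre functor $S$.}

The functor $F=S^{-1}\Sigma^2$ satisfies $F\T=\T$, see \cite{KR,IY}. It therefore acts on $\md\T$, with $FHd\cong HFd$. For $t\in\T$, put $\nu t=\Hom_k(\T(t,-),k)$. If $Ha:Ht_1\to Ht_0$ is a minimal projective presentation of a module $M$, put $\tau M=\Ker\nu a$.

Let $(\M,\Q)$ be a support $\tau$-tilting pair, where $\M\subseteq\md\T$ and $\Q\subseteq\T$. Let $\M_0$ be the additive closure of the targets of the minimal $\M$-preenvelopes of the projective modules. Let $\M_1$ be the additive closure of the other indecomposable objects of $\M$.

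\begin{thm}\label{thm:serre}
The torsion theories in $\D$ are in bijection with the pairs consisting of a support $\tau$-tilting pair $(\M,\Q)$ and a torsion pair $(\U,\W)$ in $\md\T$ such that
\begin{itemize}
\item[(a)] $\M_1\subseteq\U$, and each morphism from $\M_0$ to $\W$ has its cokernel in $\W$,
\item[(b)] $F\tau\M_0\subseteq\W$, and each morphism from $\U$ to $F\add(\tau\M_1\cup\nu\Q)$ has its kernel in $\U$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\V$ correspond to $(\M,\Q)$ as in Remark~\ref{rem:YZZ}. The functor $H$ is full, and is faithful on morphisms starting in $\T$. So $H\lambda_t$ is a minimal $\M$-preenvelope by Lemma~\ref{lem:min}, and $H\cP=\M_0$. By Property~\ref{prop:H}, $H$ gives a bijection from the indecomposable objects outside $\Sigma\T$ to the indecomposable modules, up to isomorphism. Lemmas~\ref{lem:min} and~\ref{lem:gen} now show that $H\cI=\M_1$ and $\cI\cap\Sigma\T=\Sigma\Q$.

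Serre duality gives a natural isomorphism $H\Sigma^2t\cong HFSt\cong F\nu t$ for $t\in\T$. If $d$ has no non-zero summand in $\Sigma\T$, then \eqref{pres} can be chosen so that $Ha$ is a minimal projective presentation. The exact sequence
\[
0\to H\Sigma d\to H\Sigma^2t_1\to H\Sigma^2t_0
\]
then gives $H\Sigma d\cong F\tau Hd$. Therefore
\[
H\Sigma\cP=F\tau\M_0,\qquad H\Sigma\cI=F\add(\tau\M_1\cup\nu\Q).
\]
So (a) and (b) restate Definition~\ref{def:comp}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corol}
The poset of torsion classes in $\D$ depends only on the $k$-linear category $\T$ with its autoequivalence $F$. If $\D$ is $2$-Calabi--Yau, it depends only on $\T$.
\end{corol}

\begin{proof}
Combine Theorem~\ref{thm:serre} with the last statement of Theorem~\ref{thm:main}. In the $2$-Calabi--Yau case, $F$ is isomorphic to the identity.
\end{proof}

\begin{corol}
Let $\T=\add T$, and suppose that the endomorphism algebra of $T$ has a finite number $N$ of basic support $\tau$-tilting modules. Then $\D$ has at most $N^2$ torsion theories.
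\end{corol}

\begin{proof}
By \cite{DIJ}, all torsion classes over such an algebra are functorially finite. By \cite{AIR}, there are then exactly $N$ of them.
\end{proof}

\section{Examples}\label{sec:ex}

We begin by locating the t-structures in the general setting of Theorem~\ref{thm:main}. These are the torsion theories with $\Sigma\X\subseteq\X$. Following \cite{ZZ}, the \emph{core} of a torsion theory is $\X\cap\Sigma^{-1}\Y$.

\begin{thm}\label{thm:core}
Let $(\X,\Y)$ correspond to $(\V,(\U,\W))$. Its core is the additive closure of the objects $p\in\cP$ with $Hp\in\U$ and the objects $i\in\cI$ with $H\Sigma i\in\W$. The torsion theory is a t-structure if and only if all such $p$ and $i$ are zero.
\end{thm}

\begin{proof}
The core is contained in $\add(\cP\cup\cI)$ by \eqref{XY} and Lemma~\ref{lem:gen}. We now use Lemma~\ref{lem:orth} and $E(\V,\V)=0$. An object $p\in\cP$ is always in $\Sigma^{-1}\Y$, and is in $\X$ precisely when $Hp\in\U$. An object $i\in\cI$ is always in $\X$, and is in $\Sigma^{-1}\Y$ precisely when $H\Sigma i\in\W$.

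It is known that the t-structures are the torsion theories with zero core, see \cite{ZZ}. We recall why. If $\Sigma\X\subseteq\X$, then $\Sigma$ maps the core into $\X\cap\Y=0$. Conversely, for $x\in\X$, decomposing $\Sigma x$ gives a triangle $x\to\Sigma^{-1}y\to x'\to\Sigma x$ in which $\Sigma^{-1}y$ belongs to the core. If the core is zero, then $\Sigma x\cong x'\in\X$.
\end{proof}

Next let $A$ be any finite dimensional hereditary algebra over an algebraically closed field. For a basic support tilting $A$-module $M$, write $M=M_0\oplus M_1$. Here $M_0$ is the sum of the indecomposable summands which occur in the minimal $\add M$-preenvelope of $A$. Let $J_M$ be the sum of the indecomposable injective modules at the vertices outside the support of $M$.

\begin{defn}
The directed graph $\Gamma_A$ has two kinds of vertices: the torsion pairs in $\md A$, and the basic support tilting $A$-modules up to isomorphism. Its arrows are as follows.
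\begin{itemize}
\item There is an arrow $(\U,\W)\to M$ if $M_1\in\U$ and each morphism from $\add M_0$ to $\W$ has its cokernel in $\W$.
\item There is an arrow $M\to(\U,\W)$ if $\tau M_0\in\W$ and each morphism from $\U$ to $\add(\tau M_1\oplus J_M)$ has its kernel in $\U$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:her}
The torsion theories in $D^b(\md A)$ are in bijection with the paths
\[
\cdots\to(\U_n,\W_n)\to M^{(n)}\to(\U_{n+1},\W_{n+1})\to M^{(n+1)}\to\cdots
\]
in $\Gamma_A$, indexed by $n\in\mathbb Z$. The functor $F=\tau^{-1}\Sigma$ acts by shifting the index by one.
\end{thm}

\begin{proof}
The subcategory $\T=\add\{F^nA\mid n\in\mathbb Z\}$ is cluster tilting, see \cite{BMRRT,I}. For $n\neq0$, the complex $F^nA$ has no cohomology in degree zero, so $\Hom(A,F^nA)=0$. Hence $\md\T$ is a direct sum of copies of $\md A$ indexed by $\mathbb Z$, and $F$ sends the $n$th copy to the $(n+1)$st.

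Torsion pairs and support $\tau$-tilting pairs of $\md\T$ are therefore sequences of such pairs over $A$. As $A$ is hereditary, support $\tau$-tilting modules are the same as support tilting modules. Condition (a) of Theorem~\ref{thm:serre} says that each arrow $(\U_n,\W_n)\to M^{(n)}$ exists. Condition (b) says that each arrow $M^{(n)}\to(\U_{n+1},\W_{n+1})$ exists. Finally, the construction \eqref{data} commutes with $F$.
\end{proof}

A standard covering argument carries this over to orbit categories. Let $\Phi$ be $F^m$ or $\tau^{-1}\Sigma^m$, with $m\geq1$. The orbit category $\mathcal C=D^b(\md A)/\Phi$ is Krull--Schmidt and triangulated, and the projection is a triangle functor \cite{BMRRT,K}. For $\Phi=\tau^{-1}\Sigma^m$ it is the $m$-cluster category.

\begin{corol}\label{cor:orbit}
The torsion theories in $\mathcal C$ are in bijection with the $\Phi$-stable torsion theories in $D^b(\md A)$. For $\Phi=F^m$, they correspond to the paths in Theorem~\ref{thm:her} which are invariant under $n\mapsto n+m$. A subcategory $\X$ of $\mathcal C$ is a torsion class if and only if it is closed under extensions and each $\Sigma^nA$ has an $\X$-precover.
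\end{corol}

\begin{proof}
Subcategories $\X$ of $\mathcal C$ correspond to their preimages $\widetilde\X$, which are the $\Phi$-stable subcategories. Recall that
\[
\Hom_{\mathcal C}(x,d)=\bigoplus_j\Hom(\Phi^jx,d).
\]
This shows that a $\Phi$-stable torsion theory projects to a torsion theory.

Conversely, suppose that $\X$ is closed under extensions and that each $\Sigma^nA$ has an $\X$-precover. Then $\widetilde\X$ is closed under extensions. The finitely many non-zero components $\Phi^jx\to\Sigma^nA$ of a precover form an $\widetilde\X$-precover. By Corollary~\ref{cor:dim}, $\widetilde\X$ is a torsion class. All the statements follow.
\end{proof}

\begin{example}
Let $A$ be of type $A_2$, with non-split sequence $0\to S_2\to P_1\to S_1\to0$. Label the torsion classes $0$, $\add S_2$, $\add S_1$, $\add(P_1\oplus S_1)$ and $\md A$ by $a,b,c,d,e$. The graph $\Gamma_A$ is given by the following table.
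\[
\begin{array}{c|c|c}
M&\text{sources of arrows to }M&\text{targets of arrows from }M\\\hline
S_2\oplus P_1&a,b,d,e&a,b,c,d,e\\
0&a,b,c,d,e&a,b,c,e\\
P_1\oplus S_1&c,d,e&a,b,c,d,e\\
S_2&a,b,d,e&a,b,c,e\\
S_1&a,b,c,d,e&a,c,d
\end{array}
\]
The paths of length two between support tilting modules are counted by the matrix
\[
K=\begin{pmatrix}
4&5&3&4&5\\3&4&2&3&4\\4&5&3&4&5\\3&4&2&3&4\\2&3&2&2&3
\end{pmatrix}.
\]
So $D^b(\md A)/F^m$ has $\operatorname{tr}K^m$ torsion theories. For $m=1$ this gives $17$, the number of Ptolemy diagrams of the pentagon \cite{HJR1}. For $m=2$ it gives $277$. The same trace formula counts torsion theories in every Dynkin type, since $\Gamma_A$ is then finite.
\end{example}

\begin{example}\label{ex:all}
For any $A$ and \emph{any} torsion pair $(\U,\W)$ in $\md A$, the graph $\Gamma_A$ contains the cycle
\[
(\U,\W)\to0\to(0,\md A)\to A\to(\U,\W),
\]
in which $0$ and $A$ are support tilting modules. By Corollary~\ref{cor:orbit}, these cycles give distinct torsion theories in $D^b(\md A)/F^2$, a category with the cluster tilting object $A\oplus FA$. By Theorem~\ref{thm:core}, they all have core $\add\Sigma A$.

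For the Kronecker algebra there is a torsion pair for each subset of $\mathbb P^1(k)$, so uncountably many torsion theories share this core. Thus the classification of \cite{ZZ}, in which each core supports only finitely many torsion theories, does not extend beyond the Calabi--Yau case. The abelian torsion pair in Theorem~\ref{thm:main} can neither be omitted nor be assumed functorially finite.
\end{example}

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. 150 (2014).

\bibitem{AS} M.~Auslander and S.~O.~Smal\o, \emph{Preprojective modules over Artin algebras}, J. Algebra 66 (1980).

\bibitem{BMRRT} A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).

\bibitem{BMR} A.~B.~Buan, R.~Marsh and I.~Reiten, \emph{Cluster-tilted algebras}, Trans. Amer. Math. Soc. 359 (2007).

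\bibitem{CZZ} H.~Chang, Y.~Zhou and B.~Zhu, \emph{Cotorsion pairs in cluster categories of type $A_\infty^\infty$}, J. Combin. Theory Ser. A 156 (2018).

\bibitem{DIJ} L.~Demonet, O.~Iyama and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

\bibitem{GHJ} S.~Gratz, T.~Holm and P.~J\o rgensen, \emph{Cluster tilting subcategories and torsion pairs in Igusa--Todorov cluster categories of Dynkin type $A_\infty$}, Math. Z. 292 (2019).

\bibitem{HJ} T.~Holm and P.~J\o rgensen, \emph{On a cluster category of infinite Dynkin type, and the relation to triangulations of the infinity-gon}, Math. Z. 270 (2012).

\bibitem{HJR1} T.~Holm, P.~J\o rgensen and M.~Rubey, \emph{Ptolemy diagrams and torsion pairs in the cluster category of Dynkin type $A_n$}, J. Algebraic Combin. 34 (2011).

\bibitem{HJR2} T.~Holm, P.~J\o rgensen and M.~Rubey, \emph{Ptolemy diagrams and torsion pairs in the cluster categories of Dynkin type $D$}, Adv. in Appl. Math. 51 (2013).

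\bibitem{IT} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. 145 (2009).

\bibitem{I} O.~Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011).

\bibitem{IJY} O.~Iyama, P.~J\o rgensen and D.~Yang, \emph{Intermediate co-t-structures, two-term silting objects, $\tau$-tilting modules, and torsion classes}, Algebra Number Theory 8 (2014).

\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008).

\bibitem{K} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).

\bibitem{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. 211 (2007).

\bibitem{KZ} S.~Koenig and B.~Zhu, \emph{From triangulated categories to abelian categories: cluster tilting in a general framework}, Math. Z. 258 (2008).

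\bibitem{N} P.~Ng, \emph{A characterization of torsion theories in the cluster category of Dynkin type $A_\infty$}, arXiv:1005.4364.

\bibitem{O} D.~Orlov, \emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. 9 (2009).

\bibitem{SvR} D.~Stanley and A.-C.~van Roosmalen, \emph{$t$-structures for hereditary categories}, arXiv:1202.4803.

\bibitem{YZZ} W.~Yang, P.~Zhou and B.~Zhu, \emph{Triangulated categories with cluster-tilting subcategories}, arXiv:1711.04290.

\bibitem{ZZZ} J.~Zhang, Y.~Zhou and B.~Zhu, \emph{Cotorsion pairs in the cluster category of a marked surface}, J. Algebra 391 (2013).

\bibitem{ZZ} Y.~Zhou and B.~Zhu, \emph{Cotorsion pairs and t-structures in a $2$-Calabi--Yau triangulated category}, arXiv:1210.6424.

\end{thebibliography}

\end{document}
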